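\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rK}{r_{\rm K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Global criticality and a uniform synchrony curve of degree-normalized oscillator networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study phase oscillators with random frequencies and degree-normalized coupling, for arbitrary initial phases and arbitrarily long times. For every bounded symmetric unimodal frequency density and every coupling strength, we prove that Kuramoto's self-consistent curve is the sharp asymptotic upper bound on time-averaged synchrony. The network need only have a maximum cut containing asymptotically half of its links, as uncorrelated and scale-free random networks of large mean degree do. For a class of densities including the Gaussian and the Lorentzian, the criticality $2/(\pi g(0))$ holds on all networks of diverging mean degree. For global coupling below this criticality, every continuum solution loses its coherence, and with high probability every solution with $N$ oscillators has long-time mean-square order parameter $O(\log N/N)$.
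\end{abstract}

\section{Introduction}

Random graphs \cite{ER}, small-world networks \cite{WS} and scale-free networks \cite{BA} have very different degree distributions, and a basic problem is how much of this difference reaches the dynamics they carry. Collective synchronization is the standard test. For globally coupled oscillators with a symmetric unimodal frequency density $g$, Kuramoto \cite{Kuramoto} found a branch of stationary partially locked states starting at $C_{syn}=2/(\pi g(0))$.

With equal couplings on all links, this criticality depends on the topology and may even vanish \cite{Ichinomiya}. Li \cite{Li} divided each node's coupling by its degree. From a stationary mean-field calculation and simulations, Li concluded that the criticality is then $C_{syn}$ for every degree distribution.

Much has since been proved in the continuum limit. For global coupling and sufficiently regular $g$, local stability of incoherence, its bifurcation, and local stability of partial locking are known \cite{Chiba,Dietert,FGG,DFG}. On convergent graph sequences, Chiba and Medvedev \cite{CM} justified the limit on bounded time intervals and located the threshold of linear stability. Global convergence is known at large coupling \cite{MP}.

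The closest result to ours is Dietert's global energy estimate \cite{Dietert}. For the globally coupled continuum equation and data of finite energy, it shows that the order parameter is square integrable in time if
\[
C<C_{ec}=2\Big/\int_0^\infty|\hat g(\xi)|\,d\xi,\qquad
\hat g(\xi)=\int e^{\ii\xi\omega}g(\omega)\,d\omega .
\]
For symmetric unimodal $g$ this reaches $C_{syn}$ only when $\hat g\ge0$. For the uniform density simulated in \cite{Li}, $C_{ec}=0$. For finite populations, partial locking is known at sufficiently strong coupling \cite{BW}, while the long-time behavior at intermediate coupling is described as open in \cite{Strogatz,DF}.

These results leave open whether some nonstationary motion, reached from special initial phases or after a very long time, can be more coherent than Kuramoto's state. We show that on average it cannot. The reason is an inequality for a single forced oscillator: among all forcings of given mean square, a constant one aligns a symmetric unimodal population best.

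Section 2 describes the model, states the results and proves them. Section 3 verifies the network hypothesis for categories of random complex networks. Section 4 concludes.

\section{Model description and main result}

\subsection{Model and statements}

Let $a_{ij}=a_{ji}\ge0$, $a_{ii}=0$ and $k_i=\sum_ja_{ij}>0$. The model of \cite{Li} is
\begin{equation}\label{model}
\dot\theta_i=\omega_i+\frac{C}{k_i}\sum_{j=1}^Na_{ij}\sin(\theta_j-\theta_i),\qquad C>0 .
\end{equation}
The $\omega_i$ are independent of each other and of the network, with density $g$. Unless stated otherwise, $g$ is even and nonincreasing on $[0,\infty)$, and $g(0)=g(0+)<\infty$.

Put $q_i=k_i/\sum_jk_j$, $P_{ij}=a_{ij}/k_i$, and $(x,y)=\sum_iq_i\bar x_iy_i$, with norm $\|\cdot\|$. The stochastic matrix $P$ is a self-adjoint contraction for this product. With $z_j=e^{\ii\theta_j}$, Eq.~(\ref{model}) reads
\[
\dot\theta_i=\omega_i+\im(h_i\bar z_i),\qquad h_i=C(Pz)_i .
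\]
Define the global and local order parameters
\[
r=\Big|\sum_jq_jz_j\Big|,\qquad r_{loc}=\|Pz\|\ge r .
\]
Write $\langle\cdot\rangle_I$ for the average over a time interval $I$, and $\|f\|_I^2=\langle|f|^2\rangle_I$. The greatest synchrony that the network can sustain for a time $T$ is
\[
R(T)=\max_{\theta(0)}\|r\|_{[0,T]},\qquad R(\infty)=\limsup_{T\to\infty}R(T),
\]
and $R_{loc}$ is defined likewise. The initial phases may depend on the network and the frequencies. Thus $R(T)$ bounds every solution on every window of length $T$.

Two network quantities appear:
\[
\beta=\max_{y\in\{\pm1\}^N}\{-(y,Py)\},\qquad \sigma^2=\sum_{i,j}q_iP_{ij}^2 .
\]
A maximum cut carries the fraction $(1+\beta)/2$ of the link weight. If $a_{ij}\in\{0,1\}$, then $\sigma^2=1/\langle k\rangle$, the inverse mean degree. Lemma~\ref{cut} shows that always $\sigma^2\le4\beta$.

Finally, define
\[
\Lambda(H)=\int g(\omega)\sqrt{(H^2-\omega^2)_+}\,d\omega
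=H^2\!\int_{-\pi/2}^{\pi/2}\!\cos^2\!\phi\;g(H\sin\phi)\,d\phi
\]
and $\Theta(s)=s-\Lambda(C\sqrt s)/C$. Kuramoto's self-consistency equation is $\Theta(r^2)=0$. Let $\rK\in[0,1]$ be its largest root. Then $\rK=0$ for $C<C_{syn}$, $\rK>0$ for $C>C_{syn}$, and $\Theta(s)>0$ for $s>\rK^2$. Since
\[
\Lambda(\sqrt s)=\frac12\int_0^s\!\int_{-\pi/2}^{\pi/2}g(\sqrt{s'}\sin\phi)\,d\phi\,ds',
\]
the function $\Lambda(\sqrt s)$ is concave and $\Theta$ is convex.

Below, $g$ and $C$ are fixed, and limits of random quantities are in probability. The letter $c$ denotes constants depending only on $g$ and $C$.

\begin{theorem}[Uniform synchrony curve]\label{T1}
Take any sequence of networks with $\beta\to0$, and let $T\to\infty$ along it at any rate, with $T=\infty$ allowed. Then
\begin{equation}\label{upper}
\big(R_{loc}(T)-\rK\big)_+\to0 .
\end{equation}
If also $T\le(4C)^{-1}\log(1/\sigma)$, then $R(T)\to\rK$ and $R_{loc}(T)\to\rK$. Moreover, if $\int|\omega|g\,d\omega<\infty$, every network satisfies
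\begin{equation}\label{rate}
\E\big[\Theta(R_{loc}(\infty)^2)\big]_+\le c\,(\beta+\sigma^{1/5}).
\end{equation}
\end{theorem}

For the criticality alone, the condition on cuts can be traded for one on $g$. Let
\[
G(p)=\int\frac{g(\omega)\,d\omega}{p-\ii\omega},\qquad C_*=\frac{2}{\sup_{\re p>0}|G(p)|}.
\]
As $G(0+)=\pi g(0)$, we have $C_*\le C_{syn}$. Equality holds if $\hat g\ge0$, because $G$ is the Laplace transform of $\hat g$. This covers the Gaussian, Lorentzian and triangular densities. Equality also holds for the semicircle density on $[-1,1]$, where $G(p)=2(\sqrt{p^2+1}-p)$, although $\hat g$ changes sign.

\begin{theorem}[Arbitrary topology]\label{T2}
Take any sequence of networks with $\sigma\to0$. If $C<C_*$, then $R_{loc}(T)\to0$ whenever $T\to\infty$, with $T=\infty$ allowed. For every $C$, $(\rK-R(T))_+\to0$ if $T\le(4C)^{-1}\log(1/\sigma)$.
\end{theorem}

For global coupling the bounds are sharper. A \emph{continuum solution} is a family of probability measures $\rho_t(d\theta,d\omega)$ with frequency marginal $g$, transported by $\dot\theta=\omega+\im(he^{-\ii\theta})$. Here $h=C\int e^{\ii\theta}d\rho_t$ and $r=|h|/C$. No regularity of $\rho_0$ is required.

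\begin{theorem}[Global coupling]\label{T3}
(a) Every continuum solution satisfies $\Theta(\langle r^2\rangle_{[0,T]})\le\log4/(CT)$. Hence $\limsup_{T\to\infty}\|r\|_{[0,T]}\le\rK$.

Now let $g$ be any bounded density, and let $C<C_g=2/(\pi\|g\|_\infty)$.

(b) Every continuum solution satisfies $r(t)\to0$ and
\[
\int_0^\infty r^2\,dt\le\frac{\log4}{C(1-C/C_g)} .
\]

(c) For $N\ge2$ oscillators with coupling $C/N$ between all pairs, with probability at least $1-1/N$,
\[
\frac1N\le R(T)^2\le c\Big(\frac{\log N}{N}+\frac1T\Big)\qquad\mbox{for all }0<T\le\infty .
\]
\end{theorem}

Fourier inversion gives $C_g\ge C_{ec}$ for every $g$. For symmetric unimodal $g$ we have $C_g=C_{syn}$, so the range of couplings in (b) is optimal. Kuramoto's stationary state attains the bound $\rK$ in (a).

\subsection{One forced oscillator}

Let $h$ be a measurable function with $|h|\le C$, vanishing outside a bounded interval $I$, and put $H=\|h\|_I$. Consider the Riccati equation
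\begin{equation}\label{ric}
\dot m=-pm+\tfrac12(h-\bar hm^2),\qquad p\in\mathbb C,
\end{equation}
familiar from the Ott--Antonsen reduction \cite{OA}. By an \emph{oscillator of frequency $\omega$} we mean $z=e^{\ii\theta}$ with $\dot\theta=\omega+\im(h\bar z)$. It solves (\ref{ric}) with $p=-\ii\omega$.

If $\re p=\eta\ge0$, then $\frac{d}{dt}|m|\le-\eta|m|+\frac C2(1-|m|^2)$ in the unit disc. So the open unit disc is forward invariant, and so is the disc $|m|\le C/(C+\eta)$. If $\re p=-\eta$, the same holds backward in time. For two solutions with parameters $p,p'$ and $|mm'|<1$, differentiation gives
\begin{equation}\label{pair}
\frac{d}{dt}\log(1-m\bar m')=(p+\bar p')\frac{m\bar m'}{1-m\bar m'}-\tfrac12(\bar hm+h\bar m').
\end{equation}

Let $m_p$ be the solution that vanishes before $I$ if $\re p>0$, and after $I$ if $\re p<0$. Use the Hilbert space $L^2(\mathbb R,dt/|I|;\ell^2(\mathbb N))$, in which $b=(h,0,0,\dots)$ has norm $H$.

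\begin{lemma}\label{spec}
There is a self-adjoint operator $\mathcal M$ such that, for $\re p\neq0$,
\[
(m_p,m_p^2,m_p^3,\dots)=\tfrac12(p+\ii\mathcal M)^{-1}b .
\]
Hence there is a positive measure $\mu$ of mass $H^2$ such that, for $\re p>0$,
\begin{equation}\label{herg}
w(p):=\langle\bar hm_p\rangle_I=\frac12\int\frac{\mu(dx)}{p+\ii x}.
\end{equation}
\end{lemma}

\begin{proof}
Define $(\ii\mathcal Mv)_l=\dot v_l/l-\frac12hv_{l-1}+\frac12\bar hv_{l+1}$ for $l\ge1$, with $v_0=0$. This is a direct sum of skew-adjoint derivatives plus a bounded skew-adjoint operator, so it is skew-adjoint. We have $\sup|m_p|<1$, and $m_p$ decays exponentially away from $I$. Thus $v=(m_p^l)_l$ is in the domain, and (\ref{ric}) gives $(p+\ii\mathcal M)v=b/2$. Take for $\mu$ the spectral measure of $b$.
\end{proof}

Integrating the Poisson kernel in (\ref{herg}) yields the sum rule
\begin{equation}\label{sum}
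\re w\ge0,\qquad\int\re w(\eta-\ii\omega)\,d\omega=\frac\pi2H^2\qquad(\eta>0).
\end{equation}
The skew symmetry of the mode coupling is also the basis of Dietert's estimate \cite{Dietert}. Eq.~(\ref{sum}) is a form of the nonlinear Plancherel identity of scattering theory \cite{ZS,MTT}, and $w$ is an analogue of the Floquet exponent of \cite{JM}. The next two lemmas turn it into a bound on synchrony.

\begin{lemma}\label{comp}
For every oscillator $z$ of frequency $\omega$ and every $\eta>0$,
\[
\langle\re\bar hz\rangle_I\le\re w(\eta-\ii\omega)+\eta+\frac{\log4}{|I|}.
\]
\end{lemma}

\begin{proof}
Let $m=m_{\eta-\ii\omega}$, $s=|m|$, and $V=\log|1-m\bar z|^2-2\log(1-s^2)$. Then $V=0$ at the start of $I$, and $V\ge-2\log(1+s)\ge-\log4$. By (\ref{pair}),
\[
\dot V=\re\bar hm-\re\bar hz+2\eta\Big[\re\frac{m\bar z}{1-m\bar z}-\frac{2s^2}{1-s^2}\Big].
\]
The bracket is at most $\frac{s}{1-s}-\frac{2s^2}{1-s^2}=\frac{s}{1+s}\le\frac12$. Integrate over $I$.
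\end{proof}

\begin{lemma}[Constant forcing is extremal]\label{semi}
For every $\eta>0$,
\[
\int g(\omega)\re w(\eta-\ii\omega)\,d\omega\le\Lambda(H).
\]
\end{lemma}

\begin{proof}
We use subordination, in the manner of Littlewood \cite{Littlewood}. Assume $H>0$, and write $\lambda(\omega)=\re w(\eta-\ii\omega)$ and $\lambda_0(\omega)=\sqrt{(H^2-\omega^2)_+}$.

By (\ref{herg}) and the Cauchy--Schwarz inequality, $w$ maps the right half-plane into the half-disc $\{\re w>0,\ |w|<H\}$. The function $w_0(p)=\sqrt{p^2+H^2}-p$ maps the half-plane conformally onto this half-disc, and $\re w_0$ is the Poisson integral of $\lambda_0$. Thus $w=w_0\circ\varphi$, where $\varphi=(H^2-w^2)/(2w)$ maps the half-plane into itself. By (\ref{herg}), $xw(x)\to H^2/2$, so $\varphi(x)/x\to1$ as $x\to+\infty$.

Fix $a\ge0$ and put
\[
U(p)=\frac1\pi\int(\lambda_0(\omega)-a)_+\re\frac{1}{p+\ii\omega}\,d\omega .
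\]
Then $U\ge(\re w_0-a)_+$. So $u=U\circ\varphi$ is bounded and harmonic, with $u\ge(\re w-a)_+$. Poisson's formula on $\re p>\eta$ and monotone convergence give
\[
\int u(\eta-\ii\omega)\,d\omega=\lim_{x\to\infty}\pi x\,U(\varphi(\eta+x))=\int(\lambda_0-a)_+\,d\omega .
\]
Therefore $\int(\lambda-a)_+\le\int(\lambda_0-a)_+$. Given $L>0$, choose $a=\lambda_0(L)$. Then
\[
\int_{-L}^L\lambda\le2La+\int(\lambda_0-a)_+=\int_{-L}^L\lambda_0 .
\]
The sets $\{g>y\}$ are symmetric intervals, so integration over $y>0$ finishes the proof.
\end{proof}

\subsection{Global coupling}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $I=[0,T]$. All oscillators feel the same $h$. The population mean of $\re\bar hz$ is $Cr^2$, and $H^2=C^2\langle r^2\rangle_I$. Averaging Lemma~\ref{comp} over $\rho_0$ gives
\[
C\langle r^2\rangle_I\le\int g(\omega)\re w(\eta-\ii\omega)\,d\omega+\eta+\frac{\log4}{T}.
\]
Lemma~\ref{semi} and $\eta\to0$ give (a). By (\ref{sum}) the integral is also at most $H^2/C_g$, which gives the bound in (b). Since $|\dot\theta|\le|\omega|+C$, the function $r$ is uniformly continuous, so $r\to0$.

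For (c), Lemma~\ref{comp} and (\ref{herg}) give
\begin{equation}\label{finite}
C\langle r^2\rangle_I\le\frac{H^2}{2}\sup_x\frac1N\sum_i\frac{\eta}{\eta^2+(x-\omega_i)^2}+\eta+\frac{\log4}{T}.
\end{equation}
Fix $\delta>0$ with $(1+2\delta)C<C_g$. By Chernoff's bound, an interval of $g$-mass $s$ contains more than $(1+\delta)Ns+y$ frequencies with probability at most $(1+\delta)^{-y}$. Take $y=3\log N/\log(1+\delta)$, and apply this to the at most $N^2$ intervals between $j/N$-quantiles. With probability at least $1-1/N$, every interval of mass $s$ then contains at most $(1+\delta)Ns+c\log N$ frequencies.

The level sets of the kernel in (\ref{finite}) are intervals and its height is $1/\eta$. So the supremum is at most $(1+\delta)\pi\|g\|_\infty+c\log N/(N\eta)$. If $\eta$ is a large multiple of $\log N/N$, this is at most $(1+2\delta)\pi\|g\|_\infty$. Moving the first term of (\ref{finite}) to the left gives the upper bound.

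The vector field has divergence $-C(Nr^2-1)$. Its time-$T$ map is a diffeomorphism of the torus, so the Jacobian is at most one somewhere. The solution starting there has $\langle r^2\rangle_I\ge1/N$.
\end{proof}

\subsection{The synchrony curve on a network}

\begin{lemma}\label{cut}
If all $|z_i|\le1$, then $\|Pz\|^2\le(z,Pz)+8\beta$. Also $\sigma^2\le4\beta$.
\end{lemma}

\begin{proof}
As $P_{ii}=0$, the form $(y,Py)$ is affine in each real coordinate, so it is at least $-\beta$ on $[-1,1]^N$. Let $x\in[-1,1]^N$ and $y=(1-P)^{1/2}x$. The Taylor coefficients of $(1-t)^{1/2}$ have absolute sum $2$, so $|y_i|\le2$. Hence
\[
(x,Px)-\|Px\|^2=(y,Py)\ge-4\beta .
\]
Apply this to $\re z$ and $\im z$ for the first claim. Average it over independent uniform signs $x_i$ for the second.
\end{proof}

The fields $h_i$ depend on the frequencies, so we need a law of large numbers that is uniform over all possible fields. Fix $I=[0,\tau]$. Let $\Phi(\omega,f_1,f_2)$ be real and bounded, where $f_1,f_2$ are measurable functions from $I$ to the closed unit disc. Assume that $\Phi$ is continuous in $\omega$, is $\kappa$-Lipschitz in each of $f_1,f_2$ for the supremum norm, and satisfies $\Phi(\omega,0,0)=0$. Put $\Phi_g=\int g\Phi\,d\omega$.

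\begin{lemma}\label{lln}
For each integer $n\ge1$ there is a random variable $D\ge0$ with
\[
\E D\le16\kappa n\sigma+4\kappa\,\E\min\{2,(|\omega_1|+C)\tau/n\}
\]
such that every solution of (\ref{model}) satisfies
\[
\sum_iq_i\Phi\big(\omega_i,(Pz)_i,(P^2z)_i\big)\le\sum_iq_i\Phi_g\big((Pz)_i,(P^2z)_i\big)+D .
\]
\end{lemma}

\begin{proof}
Freeze each $z_j$ on $n$ equal subintervals of $I$. The uniform error is at most $e_j=\min\{2,(|\omega_j|+C)\tau/n\}$. Since $\sum_iq_iP_{ij}=q_j$, each of the two sums changes by at most $2\kappa\sum_jq_je_j$. We may therefore take $D=4\kappa\sum_jq_je_j+D_0$, where
\[
D_0=\sup_{x,x'}\sum_iq_i\big[\Phi(\omega_i,(Px)_i,(Px')_i)-\Phi_g((Px)_i,(Px')_i)\big]\ge0 .
\]
Here $x,x'$ run over the nonrandom set of $N$-tuples of disc-valued step functions on these subintervals. By continuity, a countable dense subset suffices.

Let $\epsilon_i,\epsilon_{il}$ be independent uniform signs. Symmetrization gives
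\[
\E D_0\le2\,\E\sup_{x,x'}\sum_i\epsilon_iq_i\Phi(\omega_i,(Px)_i,(Px')_i).
\]
Maurer's contraction inequality \cite{Maurer} concerns real functions $\psi_i$ and vector functions $\phi_i$ on a countable set with $|\psi_i(s)-\psi_i(s')|\le|\phi_i(s)-\phi_i(s')|_{\ell^2}$. It states that
\[
\E\sup_s\sum_i\epsilon_i\psi_i(s)\le\sqrt2\;\E\sup_s\sum_{i,l}\epsilon_{il}\phi_{il}(s).
\]
Apply it for fixed frequencies, with $\phi_i$ equal to $\sqrt2\kappa q_i$ times the $4n$ real coordinates of $((Px)_i,(Px')_i)$. We obtain
\[
\E D_0\le16\kappa n\,\E\max_{y\in[-1,1]^N}(\epsilon,Py)\le16\kappa n\,\E\|P\epsilon\|\le16\kappa n\sigma .\qedhere
\]
\end{proof}

The lower bounds come from a standard coupling with independent oscillators, as in \cite{DGL}.

\begin{lemma}\label{low}
On every network, $\E(\rK-R(T))_+\le\sigma e^{2CT}$.
\end{lemma}

\begin{proof}
Assume $H=C\rK>0$. Let $\vartheta_i$ be independent stationary solutions of $\dot\vartheta_i=\omega_i-H\sin\vartheta_i$. Specifically, $\vartheta_i=\arcsin(\omega_i/H)$ if $|\omega_i|\le H$, and otherwise $\vartheta_i(0)$ has density proportional to $|\omega_i-H\sin\vartheta|^{-1}$. By symmetry, $\E e^{\ii\vartheta_i(t)}=\Lambda(H)/H=\rK$. So $\xi=\|Pe^{\ii\vartheta}-\rK\|$ has $\E\xi^2\le\sigma^2$.

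Start (\ref{model}) at $\vartheta(0)$ and put $\Delta=\|\theta-\vartheta\|$. Then $\|Pz-\rK\|\le\Delta+\xi$, and
\[
\dot\theta_i-\dot\vartheta_i=\im\big((h_i-H)\bar z_i\big)-H(\sin\theta_i-\sin\vartheta_i).
\]
Hence $\Delta(t)\le C\int_0^t(2\Delta+\xi)$. Gronwall's inequality gives $\E|r(t)-\rK|\le\E(\Delta+\xi)\le\sigma e^{2Ct}$. Finally, $R(T)\ge\langle r\rangle_{[0,T]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\eta>0$ and $\tau=1/\eta$. Let $\Phi(\omega,f_1,f_2)=\re w(\eta-\ii\omega)$, computed for $h=Cf_1$.

To find its Lipschitz constant, vary $h$ along a segment. The variation of $m=m_p$ obeys $\delta\dot m=-(p+\bar hm)\delta m+\frac12(\delta h-\overline{\delta h}\,m^2)$. So $Y=|\delta m|/(1-|m|^2)$ starts at zero and satisfies
\[
\dot Y\le\frac{1+|m|^2}{1-|m|^2}\Big(\frac{|\delta h|}{2}-\eta Y\Big).
\]
Thus $|\delta m|\le\|\delta h\|_\infty/(2\eta)$, and we may take $\kappa=C+C^2/(2\eta)$.

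For any solution let $s=\langle r_{loc}^2\rangle_I$ and $H_i=\|h_i\|_I$, so that $\sum_iq_iH_i^2=C^2s$. Apply in turn Lemmas~\ref{cut}, \ref{comp}, \ref{lln} and \ref{semi}, and then the concavity of $\Lambda(\sqrt{\,\cdot\,})$:
\begin{align*}
Cs-8C\beta&\le\sum_iq_i\langle\re\bar h_iz_i\rangle_I
\le\sum_iq_i\Phi(\omega_i,(Pz)_i,(P^2z)_i)+3\eta\\
&\le\sum_iq_i\Lambda(H_i)+D+3\eta\le\Lambda(C\sqrt s)+D+3\eta .
\end{align*}
This holds for all initial phases with the same $D$, and hence on every window of length $\tau$. Cut $[0,T]$ into such windows and a remainder. As $\Theta$ is convex and at most $1$ on $[0,1]$,
\begin{equation}\label{master}
\Theta\big(R_{loc}(T)^2\big)\le8\beta+\frac{D+3\eta}{C}+\frac{\tau}{T},\qquad 0<T\le\infty .
\end{equation}
Pass to the limit along the networks, then let $n\to\infty$, and then $\eta\to0$. The expectation of the right side tends to zero. Since $\Theta$ is continuous and positive beyond $\rK^2$, this proves (\ref{upper}).

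If $T\le(4C)^{-1}\log(1/\sigma)$, Lemma~\ref{low} gives $\E(\rK-R(T))_+\le\sqrt\sigma$, and the two limits follow. Choosing $\eta=\sigma^{1/5}$ and $n=\lceil\sigma^{-3/5}\rceil$ in (\ref{master}) gives (\ref{rate}).
\end{proof}

\subsection{Arbitrary topology}

If $\beta$ is not small, we must bound the whole response of a population, and not only its component along the forcing.

\begin{lemma}\label{gain}
Suppose $C_*>0$. Let $I=[0,\tau]$ with $\tau=\nu^2$ and $\nu\ge2$ an integer. Let $z_\omega$ be oscillators of frequency $\omega$ forced by $h$, whose initial phase is any measurable function of $\omega$. Then
\[
\Big\|\int g(\omega)z_\omega\,d\omega\Big\|_I\le\frac{\|h\|_I}{C_*}+\varepsilon(\tau),
\]
where $\varepsilon(\tau)$ depends only on $\tau,g,C$ and tends to $0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Put $\ell(t)=\int_0^t\re\bar hz_\omega$. For a solution $m$ of (\ref{ric}) in the open disc with $\im p=-\omega$, put $B=|z_\omega-m|^2/(1-|m|^2)$. Then $|z_\omega-m|\le2B$, and (\ref{pair}) gives
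\begin{equation}\label{horo}
\frac{d}{dt}(Be^\ell)=(\re p)\,e^\ell\Big(1-B\,\frac{1+|m|^2}{1-|m|^2}\Big).
\end{equation}

\emph{Step 1: $\ell$ rarely has a high peak.} Call $\omega$ bad if there are $t_1<t_2<t_3$ in $I$ with
\[
\ell(t_2)-\max\{\ell(t_1),\ell(t_3)\}\ge8\log\tau+C .
\]
Since $|\dot\ell|\le C$, rounding gives an integer triple for which the left side is at least $8\log\tau$.

Fix an integer triple. For $\re p\ge0$, let $m^+(p)$ be the value at $t_2$ of the solution with parameter $p$ that vanishes at $t_1$. Let $m^-(p)$ be the value at $t_2$ of the solution with parameter $-\bar p$ that vanishes at $t_3$. The function $f=m^+\overline{m^-}$ is analytic and continuous up to the imaginary axis. It satisfies $|f|\le\tanh(C\tau/2)<1$ and $|f(C)|\le1/4$.

Apply Poisson's formula at $p=C$ to the bounded harmonic function $\re(1-f)^{-1/2}\ge|1-f|^{-1/2}/\sqrt2$. This gives
\[
\int|1-f(-\ii\omega)|^{-1/2}\,\gamma(d\omega)\le2,\qquad\gamma(d\omega)=\frac{C\,d\omega}{\pi(C^2+\omega^2)}.
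\]
If $\ell$ has a peak of height at least $8\log\tau$ at this triple, then (\ref{horo}) with $\re p=0$ gives $|z_\omega(t_2)-m^\pm(-\ii\omega)|\le2\tau^{-8}$. Hence $|1-f(-\ii\omega)|\le4\tau^{-8}$, and such $\omega$ have $\gamma$-measure at most $4\tau^{-4}$.

There are at most $\tau^3$ triples, so the bad set has $\gamma$-measure at most $4/\tau$. By absolute continuity its $g$-mass tends to zero, uniformly in $h$ and the initial phases.

\emph{Step 2: approximation inside the disc.} Let $\eta=\tau^{-10}$ and $\varrho=C/(C+\eta)$. Let $t_*=t_*(\omega)$ be the first minimizer of $\ell$ on $I$. Define $y_\omega$ by $y_\omega(t_*)=\varrho z_\omega(t_*)$ and by (\ref{ric}), with $p=\eta-\ii\omega$ after $t_*$ and $p=-\eta-\ii\omega$ before $t_*$. Then $|y_\omega|\le\varrho$ on $I$, and $B(t_*)\le\eta/C$.

If $\omega$ is not bad, then $\ell(s)-\ell(t)<8\log\tau+C$ for every $s$ between $t_*$ and $t$. Integrating (\ref{horo}) from $t_*$ in either direction gives
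\[
B(t)\le\eta/C+\eta\,\tau^9e^C .
\]
So $|z_\omega-y_\omega|\le c/\tau$ on $I$. Together with Step 1, this allows us to replace $z_\omega$ by $y_\omega$ in the statement.

\emph{Step 3: the main term.} Divide $I$ into $\nu$ intervals $J$ of length $\nu$. For a given $J$, let $S_0$ be the set of $\omega$ for which $t_*$ is interior to $J$. Put each other $\omega$ in $S_+$ if $t_*$ precedes $J$, and in $S_-$ if it follows $J$. Let $p(\omega)=-\eta-\ii\omega$ on $S_-$ and $p(\omega)=\eta-\ii\omega$ elsewhere. Let $\tilde m_\omega$ be the solution $m_{p(\omega)}$ for the forcing $h\mathbf 1_J$.

By Lemma~\ref{spec} on $J$, $\int g\tilde m_\omega\,d\omega$ is the first component of $\frac12\chi(\mathcal M)b$, where
\[
\chi(x)=\int g(\omega)\,\frac{\re p(\omega)-\ii(x-\omega)}{\eta^2+(x-\omega)^2}\,d\omega .
\]
We have $\im\chi(x)=\im G(\eta+\ii x)$ and $|\re\chi(x)|\le\re G(\eta+\ii x)$. Hence $|\chi|\le2/C_*$, and
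\begin{equation}\label{mainterm}
\Big\|\int g\tilde m_\omega\,d\omega\Big\|_J\le\|h\|_J/C_* .
\end{equation}

\emph{Step 4: the remainder.} Let $S$ be $S_+$ or $S_-$. For $\omega\in S$, the functions $y_\omega$ and $\tilde m_\omega$ solve the same equation on $J$. For $\omega,\omega'\in S$ put
\[
d_l(\omega)=y_\omega^l-\tilde m_\omega^l,\qquad\Gamma=\sum_{l\ge1}\frac1l\,d_l(\omega)\overline{d_l(\omega')} .
\]
Then $\Gamma$ is an alternating sum of four logarithms of the type in (\ref{pair}), and $|\Gamma|\le-4\log(1-\varrho^2)\le c\log\tau$. In its derivative the terms containing $h$ cancel, which leaves
\[
\dot\Gamma=-\big(p(\omega)+\overline{p(\omega')}\big)\sum_{l\ge1}d_l(\omega)\overline{d_l(\omega')} .
\]
Divide by the prefactor, integrate over $J$, and integrate against $g(\omega)g(\omega')$ on $S\times S$. As $g$ is bounded,
\[
\int_J\sum_{l\ge1}\Big|\int_Sgd_l\,d\omega\Big|^2dt\le c\log\tau\iint\frac{g(\omega)g(\omega')\,d\omega\,d\omega'}{\sqrt{4\eta^2+(\omega-\omega')^2}}\le c\log^2\tau .
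\]
Keep the term $l=1$, and use $|d_1|\le2$ on $S_0$. With (\ref{mainterm}) we get
\[
\Big\|\int gy_\omega\,d\omega\Big\|_J\le\frac{\|h\|_J}{C_*}+\frac{c\log\tau}{\sqrt\nu}+2\int_{S_0}g\,d\omega .
\]
The sets $S_0$ of different $J$ are disjoint, so the last term has root mean square at most $2/\sqrt\nu$ over the $\nu$ intervals. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The lower bound follows from Lemma~\ref{low}. For the upper bound take $\tau=\nu^2$ and
\[
\Phi(\omega,f_1,f_2)=\max_z\,\langle\re\bar f_2z\rangle_I ,
\]
where $z$ runs over the oscillators of frequency $\omega$ forced by $Cf_1$. Gronwall's inequality shows that we may take $\kappa=e^{C\tau}$. Apply Lemma~\ref{gain} with the smallest maximizing initial phase in $[0,2\pi]$, which is measurable in $\omega$. This gives
\[
\Phi_g(f_1,f_2)\le(C/C_*)\|f_1\|_I\|f_2\|_I+\varepsilon(\tau).
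\]
Let $s=\langle r_{loc}^2\rangle_I$. Since $r_{loc}^2=(P^2z,z)$ and $\|P^2z\|\le\|Pz\|$, Lemma~\ref{lln} and the Cauchy--Schwarz inequality give $s\le(C/C_*)s+\varepsilon(\tau)+D$ for every solution. Therefore
\[
R_{loc}(T)^2\le\frac{\varepsilon(\tau)+D}{1-C/C_*}+\frac\tau T .
\]
Take expectations and pass to the limit along the networks. Then let $n\to\infty$, and finally $\tau\to\infty$.
\end{proof}

\section{Categories of random complex networks}

For unweighted networks, Theorem~\ref{T2} needs only $\langle k\rangle\to\infty$. It therefore applies to small-world, local-world and bipartite networks alike. We now verify the hypothesis $\beta\to0$ of Theorem~\ref{T1} for three families, so that the theorem applies after conditioning on the network.

Multiple links are kept as weights, and loops and isolated nodes are deleted. If $M$ links are drawn, $M_0$ of them are loops, and no cut exceeds $M/2+X$, then $\beta\le(2X+M_0)/(M-M_0)$. Throughout, $N\to\infty$ and $M/N\to\infty$, however slowly.

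\emph{ER and GKK networks.} Draw both ends of every link independently from a distribution $(p_i)$ with $\sum_ip_i^2\to0$. The choice $p_i=1/N$ is the multigraph form of the ER model \cite{ER}. The choice $p_i\propto i^{-\alpha}$, $0<\alpha<1$, is that of the scale-free GKK model \cite{GKK}. A link crosses a given cut with probability at most $1/2$. By Hoeffding's inequality, $X=\sqrt{MN}$ works for all cuts except with probability $2^Ne^{-2N}$. Since $\E M_0=M\sum_ip_i^2$, we get $\beta\to0$.

\emph{Prescribed degrees.} Take any degree sequence with $\sum_iq_i^2\to0$ and match the half-links uniformly at random. This is the ensemble behind the mean-field calculation of \cite{Li}. A given cut has expected size at most $(M+1)/2$. Switching two links changes it by at most $2$, so exposing the links one by one gives a martingale with increments bounded by $2$. By Azuma's inequality, $X=\frac12+3\sqrt{MN}$ works except with probability $2^Ne^{-9N/8}$. Also $\E M_0\le M\sum_iq_i^2$. Thus $\beta\to0$, whatever the shape of the degree distribution.

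\emph{BA networks} \cite{BA}. Start from one node with $d$ loops. Node $t+1$ sends $d$ links to older nodes, chosen independently in proportion to their current degrees. Fix signs $y_i$, and let $x_t$ be their degree-weighted mean when there are $t$ nodes. Write the sum of the signs of the $d$ targets as $Z_t=d\,x_t+\xi_t$, so that $\xi_t$ has conditional mean zero. Then
\[
x_{t+1}=x_t+\frac{d\,y_{t+1}+Z_t-2d\,x_t}{2d(t+1)} .
\]
Squaring, and putting $\Psi_t=d\,t\,x_t^2$, gives
\[
y_{t+1}Z_t\ge\Psi_{t+1}-\Psi_t+(y_{t+1}-x_t)\xi_t-\frac{4d}{t+1}.
\]
Sum over $t<N$. The left side becomes the sum of $y_iy_j$ over the links other than loops. The terms in $\xi_t$ form a martingale with fewer than $dN$ increments, each confined to an interval of length $4$. By the Azuma--Hoeffding inequality it exceeds $-3N\sqrt d$ for all $y$, except with probability $2^Ne^{-9N/8}$. In that case
\[
\beta\le\frac{3N\sqrt d+d+4d\log N}{d(N-1)}\to0 .
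\]

Finally, consider the uniform density on $[-1,1]$ used in \cite{Li}, for which $C_{syn}=4/\pi$. On all three families, with probability tending to one, no solution keeps a fixed positive average coherence when $C<4/\pi$.

For this density, the bound (\ref{upper}) is attained even at $T=\infty$ under global coupling with $C>4/\pi$. Indeed, then $C\rK>1$, and $\Theta(r^2)$ changes sign at $\rK$. Let $\bar\omega$ be the sample mean. By the law of large numbers and the intermediate value theorem, the equation
\[
r=\frac1N\sum_i\sqrt{1-(\omega_i-\bar\omega)^2/(Cr)^2}
\]
has a root tending to $\rK$. This root gives the classical locked solution $\theta_i=\bar\omega t+\arcsin((\omega_i-\bar\omega)/(Cr))$ \cite{Ermentrout}.

\section{Conclusion}

Kuramoto's self-consistency equation, derived for stationary states, survives as an inequality for every motion. With degree-normalized coupling, the greatest sustainable synchrony therefore follows one curve on all networks whose maximum cut is asymptotically one half. This extends the uniform criticality of \cite{Li} to all coupling strengths. For global coupling it also closes the gap between the global stability threshold of \cite{Dietert} and $C_{syn}$.

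Three questions remain. First, above criticality our general lower bound uses prepared initial phases and times of order $\log(1/\sigma)$, and we do not prove attraction from typical phases. Second, when $\beta$ is not small and $C_*<C_{syn}$, the range $C_*\le C<C_{syn}$ is undecided. Third, our errors vanish only as the degrees grow, so we make no claim of an exact threshold at a fixed mean degree, such as the value $6$ simulated in \cite{Li}.

\begin{thebibliography}{99}
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, Publ. Math. Inst. Hung. Acad. Sci. {\bf 5}, 17 (1960).
\bibitem{WS} D.J. Watts and S.H. Strogatz, Nature {\bf 393}, 440 (1998).
\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{Kuramoto} Y. Kuramoto, {\sl Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).
\bibitem{Ichinomiya} T. Ichinomiya, Phys. Rev. E {\bf 70}, 026116 (2004).
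\bibitem{Li} X. Li, {\sl Uniform synchronous criticality of diversely random complex networks}, arXiv:cond-mat/0506157.
\bibitem{Chiba} H. Chiba, {\sl A proof of the Kuramoto conjecture for a bifurcation structure of the infinite dimensional Kuramoto model}, arXiv:1008.0249.
\bibitem{Dietert} H. Dietert, {\sl Stability and bifurcation for the Kuramoto model}, arXiv:1411.3752.
\bibitem{FGG} B. Fernandez, D. G\'erard-Varet and G. Giacomin, {\sl Landau damping in the Kuramoto model}, arXiv:1410.6006.
\bibitem{DFG} H. Dietert, B. Fernandez and D. G\'erard-Varet, {\sl Landau damping to partially locked states in the Kuramoto model}, arXiv:1606.04470.
\bibitem{CM} H. Chiba and G.S. Medvedev, {\sl The mean field analysis of the Kuramoto model on graphs I, II}, arXiv:1612.06493, arXiv:1709.08305.
\bibitem{MP} J. Morales and D. Poyato, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 40}, 631 (2023).
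\bibitem{BW} J. Bronski and L. Wang, {\sl Partially phase-locked solutions to the Kuramoto model}, arXiv:2007.05485.
\bibitem{Strogatz} S.H. Strogatz, Physica D {\bf 143}, 1 (2000).
\bibitem{DF} H. Dietert and B. Fernandez, {\sl The mathematics of asymptotic stability in the Kuramoto model}, arXiv:1801.01309.
\bibitem{OA} E. Ott and T.M. Antonsen, Chaos {\bf 18}, 037113 (2008).
\bibitem{ZS} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, Nonlinearity {\bf 16}, 219 (2003).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982).
\bibitem{Littlewood} J.E. Littlewood, Proc. London Math. Soc. (2) {\bf 23}, 481 (1925).
\bibitem{Maurer} A. Maurer, {\sl A vector-contraction inequality for Rademacher complexities}, in {\sl Algorithmic Learning Theory} (Springer, 2016), p.~3.
\bibitem{DGL} S. Delattre, G. Giacomin and E. Lu\c{c}on, J. Stat. Phys. {\bf 165}, 785 (2016).
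\bibitem{GKK} K.-I. Goh, B. Kahng and D. Kim, Phys. Rev. Lett. {\bf 87}, 278701 (2001).
\bibitem{Ermentrout} G.B. Ermentrout, J. Math. Biol. {\bf 22}, 1 (1985).
\end{thebibliography}

\end{document}
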